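\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\NUE}{\operatorname{NUE}}

\begin{document}

\title[Exceptional level sets of flows with impacts]{Hausdorff dimension of exceptional level sets of Hamiltonian flows with impacts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two uncoupled oscillators that reflect elastically in a star-shaped polygon with horizontal and vertical sides are considered. For non-resonant potentials with convex square roots, Fr\k{a}czek and Rom-Kedar proved unique ergodicity for every total energy and almost every partial energy. We prove that the exceptional partial energies form a set of Hausdorff dimension at most $1/2$. Outside a set of dimension at most $1/2$, ergodic averages on the impacting level sets converge at a polynomial rate. We also prove that $1/2$ is optimal: on every interval of level sets of genus two, the non-ergodic ones have dimension exactly $1/2$, with no arithmetic condition on the data. Hence, for a polygon in general position, the exceptional set is countable up to the energy of the lowest concave corner and has dimension $1/2$ at every higher energy.
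\end{abstract}

\maketitle

\section{Introduction}

A particle in a separable potential keeps both of its partial energies when it reflects from a horizontal or a vertical wall. Becker et al.\ \cite{Be} observed that its motion on a level set is conjugate to a translation flow, on a surface whose genus may exceed one. At a fixed total energy this gives a curve of translation surfaces. Fr\k{a}czek and Rom-Kedar \cite{FRK} proved, for a class of star-shaped polygons, that the flow is uniquely ergodic at almost every point of the curve. They used the criterion of Minsky and Weiss \cite{MW} in the form developed in \cite{Fr1}. Resonances in more general polygons were later studied in \cite{Fr2}.

For the directions on a \emph{fixed} translation surface, the theorem of Kerckhoff, Masur and Smillie \cite{KMS} has well-known refinements. Masur \cite{Ma} showed that the non-uniquely ergodic directions have Hausdorff dimension at most $1/2$ (see also \cite{AAEKMU}), and Athreya and Forni \cite{AF} obtained a polynomial rate in almost every direction. The value $1/2$ is attained on Diophantine slit tori \cite{Ch}, on certain eigenforms \cite{WY}, and on almost every surface \cite{AC,ChM,X}. It is not attained on all surfaces of higher genus: the dimension is zero for Veech surfaces and for some Liouville slit tori \cite{CHM}.

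Here we ask the same questions for the non-linear curves produced by the oscillators. We find that Masur's bound persists. In genus two the curvature removes the arithmetic obstructions, so that the bound is always attained.

\subsection{Set up}
Let $\mathscr R$ be the family of finite unions of rectangles that have horizontal and vertical sides and contain the origin in their interiors. These are the star-shaped polygons of \cite{FRK}. A particle moves in $P\in\mathscr R$ according to the Hamiltonian
\[
\tfrac12p_1^2+\tfrac12p_2^2+V_1(q_1)+V_2(q_2).
\]
It reflects elastically from the sides of $P$, and its orbit ends if it meets a corner. For $0<s<E$ denote by $S_{E,s}$ the level set
\[
\tfrac12p_1^2+V_1(q_1)=s,\qquad \tfrac12p_2^2+V_2(q_2)=E-s,\qquad (q_1,q_2)\in P,
\]
by $(\varphi_t)$ the flow on it, and by $\mu_{E,s}$ its Liouville probability measure. The partial energy $s$ is called $E_1$ in \cite{FRK}.

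The flow on $S_{E,s}$ is \emph{uniquely ergodic} if no orbit joins two corners and every infinite half-orbit is equidistributed with respect to $\mu_{E,s}$. We call it \emph{polynomially uniquely ergodic} if, in addition, there are $C,\alpha>0$ such that
\begin{equation}\label{eq:rate}
\Big|\frac1T\int_0^Tf(\varphi_tz)\,dt-\int f\,d\mu_{E,s}\Big|\le C\|f\|_{\rm Lip}\,T^{-\alpha}
\end{equation}
for every Lipschitz function $f$ and every orbit segment of duration $T\ge1$. Let $\NUE(E)$ be the set of $s\in(0,E)$ for which the flow is not uniquely ergodic, and $\NE(E)\subset\NUE(E)$ the set for which $\mu_{E,s}$ is not ergodic.

A concave corner $(a,b)$ of $P$ is \emph{accessible} if $V_1(a)<s<E-V_2(b)$. The genus of the level set is one plus the number of accessible concave corners; see \cite[Theorem 1.1]{FRK} and Section~\ref{sec:surf}.

\subsection{Admissible potentials}
A $C^2$ function $V:\R\to[0,\infty)$ is \emph{admissible} if it vanishes exactly at $0$, it is real analytic on $\R\setminus\{0\}$, and $\sqrt V$ is convex. A pair of admissible potentials is \emph{non-resonant} unless both are quadratic and the ratio of their frequencies is rational. Every pair allowed in the main theorem of \cite{FRK} (Theorem 1.2 there) is admissible and non-resonant. We do not need evenness, nor the conditions on holomorphic extensions in the definition of Deck potentials.

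A level set is \emph{linear} if both potentials are quadratic and no impacts occur on it. For a non-resonant pair it carries a fixed irrational flow on a torus. This flow is uniquely ergodic, at a rate that depends on the frequency ratio.

\subsection{Main results}
Theorem 1.2 of \cite{FRK} states that $\NUE(E)$ has Lebesgue measure zero. We strengthen it as follows.

\begin{theorem}\label{thm:upper}
Let $V_1,V_2$ be a non-resonant pair of admissible potentials and let $P\in\mathscr R$. Then for every $E>0$
\[
\dim_H\NUE(E)\le\tfrac12 .
\]
Moreover, for all $s\in(0,E)$ outside a set of Hausdorff dimension at most $1/2$, either $S_{E,s}$ is linear or the flow on it is polynomially uniquely ergodic.
\end{theorem}

The bound cannot be lowered, for any pair of potentials.

\begin{theorem}\label{thm:lower}
Let $V_1,V_2,P$ be as in Theorem~\ref{thm:upper}, let $E>0$, and let $I\subset(0,E)$ be a non-empty open interval on which the level sets have genus two. Then
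\[
\dim_H(\NE(E)\cap I)=\dim_H(\NUE(E)\cap I)=\tfrac12 .
\]
\end{theorem}

Let $E_*$ be the minimum of $V_1(a)+V_2(b)$ over the concave corners $(a,b)$ of $P$, with $E_*=\infty$ for a rectangle.

\begin{corollary}\label{cor:dich}
Let $V_1,V_2,P$ be as in Theorem~\ref{thm:upper}. Suppose that
\begin{itemize}
\item[(a)] distinct concave corners $(a,b)$ have distinct values $V_1(a)$, or
\item[(b)] the potentials are even and $P$ is symmetric in both axes.
\end{itemize}
Then $\NUE(E)$ is at most countable for $E\le E_*$, and
\[
\dim_H\NE(E)=\dim_H\NUE(E)=\tfrac12\quad\text{for every }E>E_*.
\]
\end{corollary}

Condition (a) holds on an open set of full measure of polygons of each combinatorial type. When all walls are reached, the upper bound needs no assumption on the shape of the polygon or of the potentials (compare \cite[Proposition 5.4]{FRK}).

\begin{proposition}\label{prop:high}
Let $P$ be any connected polygon with horizontal and vertical sides, possibly with holes, and let $V_1,V_2$ be any $C^2$ functions. Then the flow on $S_{E,s}$ is polynomially uniquely ergodic for all $s\in(\max_PV_1,\,E-\max_PV_2)$ outside a set of Hausdorff dimension at most $1/2$.
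\end{proposition}

\subsection{Strategy of the proof}
In Sections~\ref{sec:surf} and~\ref{sec:data} we follow \cite{FRK} and check that the curve of surfaces satisfies the Minsky--Weiss positivity condition off a countable set. By \cite{MW}, such a curve can be replaced by one that is tangent to horocycles. In Section~\ref{sec:crit} we bound the dimension of its non-recurrent parameters. We use the covering scheme of \cite{KKLM,AAEKMU}, applied to a power of the systole. The systole is stable under bi-Lipschitz maps, which lets us pass from horocycles to the curve. The rate \eqref{eq:rate} comes from Forni's spectral gap, as in \cite{AF}.

The lower bound, in Section~\ref{sec:two}, is the main difficulty. As in \cite{Ch,CM}, we build a tree of splittings of the surface and apply the non-ergodicity criterion of \cite{MS}. A branch may die when a slit has nearly rational slope, and we have no Diophantine hypothesis or free parameter to prevent this. The new step is to show that such a resonance passes from many children to their parent with almost no loss of precision. If many branches died, three points of the curve would therefore lie extremely close to one eigenplane of real multiplication. The curvature forbids this. The results above are deduced in Section~\ref{sec:proofs}.

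\section{From oscillators to curves of translation surfaces}\label{sec:surf}

We recall the construction of \cite{Be,FRK}. Fix $E>0$. The numbers $V_1(a)$ and $E-V_2(b)$, where $(a,b)$ runs over the corners of $P$, cut $(0,E)$ into finitely many open intervals. Let $I$ be one of them. For $s\in I$ the particle moves in
\[
D_s=\{q\in P:V_1(q_1)\le s,\ V_2(q_2)\le E-s\}.
\]
Each side of $D_s$ is a wall or a turning line. The axes and the lines containing the sides of $P$ cut $D_s$ into rectangular cells. They are arranged in columns and rows, in a pattern independent of $s\in I$. Let $a_i(e)$ be the time needed to cross the $i$-th column with horizontal energy $e$, and $b_j(e)$ the corresponding time for the $j$-th row.

In the coordinates
\[
d\xi=\frac{dq_1}{\sqrt{2(s-V_1(q_1))}},\qquad d\zeta=\frac{dq_2}{\sqrt{2(E-s-V_2(q_2))}}
\]
a cell is an $a_i(s)\times b_j(E-s)$ rectangle, and the motion is a billiard with velocities $(\pm1,\pm1)$. Gluing four reflected copies of the table gives a translation surface $M_s$ on which the velocity is $(1,1)$. On $M_s$ we use the flat coordinates
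\[
x=\xi-\zeta,\qquad y=(\xi+\zeta)/2 .
\]
Then $(\varphi_t)$ is the vertical flow and $\mu_{E,s}$ is the normalized area. The singular set $\Sigma$ consists of one point of angle $6\pi$ for each accessible concave corner, which gives the formula for the genus. If there is no such corner, $M_s$ is a torus and we mark one vertex.

For any smooth curve $s\mapsto M_s$ in a stratum, we denote by $x(s),y(s)\in H^1(M,\Sigma;\R)$ the classes of $dx$ and $dy$. The following is the positivity condition of \cite{MW}.

\begin{definition}
A parameter $s$ is \emph{definite} if $M_s$ has no vertical saddle connection and $x'(s)$ has one and the same strict sign on the asymptotic cycles of all invariant probability measures of the vertical flow.
\end{definition}

In our case the edges of the cells have $x$-periods $a_i(s)$ and $-b_j(E-s)$. Hence $x'(s)$ is represented by the closed form $d_1\,d\xi+d_2\,d\zeta$, where on each cell
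\[
d_1=\frac{a_i'(s)}{a_i(s)},\qquad d_2=\frac{b_j'(E-s)}{b_j(E-s)} .
\]
Its value on the asymptotic cycle of an invariant measure $\mu$ is
\begin{equation}\label{eq:drift}
\int(d_1+d_2)\,d\mu .
\end{equation}

\section{Properties of the crossing times}\label{sec:data}

Let $V$ be admissible. For $u>0$ let $\phi_\pm(u)$ be the absolute value of the derivative of the inverse of $V$ on the half-line $\R_\pm$. The functions $\phi_\pm$ are positive, analytic, and integrable at $0$. Put
\[
\Ab\nu(e)=\int_0^e\frac{\nu(u)\,du}{\sqrt{2(e-u)}} .
\]
The time from the origin to a turning point is $\Ab\phi_\pm(e)$, and the period is $2\Ab(\phi_++\phi_-)(e)$. We denote the periods of the two oscillators by $T_1$ and $T_2$.

\begin{lemma}\label{lem:mono}
The function $\Ab\phi_\pm$ is analytic on $(0,\infty)$. It is constant if $V$ is quadratic on $\R_\pm$, and otherwise its derivative is negative everywhere.
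\end{lemma}

\begin{proof}
Split the integral at some $e_0\in(0,e)$. The first part is analytic for $e>e_0$. So is the second, after the substitution $u=e_0+(e-e_0)r$.

Let $G$ be the absolute value of the inverse of $\sqrt V$ on $\R_\pm$. It is concave and analytic on $(0,\infty)$, and
\[
\Ab\phi_\pm(e)=\frac1{\sqrt2}\int_0^{\pi/2}G'(\sqrt e\sin\vartheta)\,d\vartheta .
\]
If $G$ is linear, this is constant. Otherwise $G''<0$ off a discrete set. Fatou's lemma, applied to the non-positive difference quotients, then shows that the derivative is negative.
\end{proof}

For $e>\inf I$ we have $a_i(e)=\Ab\nu_i(e)$ with the \emph{density} $\nu_i=\phi_\pm\mathbf 1_{(u_1,u_2)}$. Here $u_1<u_2$ are the values of $V_1$ at the two ends of the column, and we put $u_2=\infty$ if the column ends at a turning line. All the finite values $u_1,u_2$ are at most $\inf I$. Densities of the $b_j$, and of linear combinations, are defined in the same way. The next lemma uses the singularity argument of \cite[Proposition 4.3]{FRK}; see also \cite{Fr2}.

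\begin{lemma}\label{lem:rigid}
Let $\alpha$ be a real linear combination of the $a_i$ in which the two columns adjacent to the axis have the same coefficient $n$. Let $\beta$ be such a combination of the $b_j$, with coefficient $m$. Suppose that $\alpha(s)=\beta(E-s)$ for uncountably many $s\in I$. Then the densities of $\alpha$ and $\beta$ are those of $nT_1/2$ and $mT_2/2$.
\end{lemma}

\begin{proof}
The density $\nu$ of $\alpha$ is a linear combination of $\phi_+$ and $\phi_-$ on each of finitely many intervals. Let $\nu_\infty$ be the combination valid on the unbounded interval. Since $\nu=n(\phi_++\phi_-)$ near $0$, by analyticity it suffices to show that $\nu=\nu_\infty$ almost everywhere.

Suppose not, and let $e_0\in(0,\inf I]$ be the right end of the support of $\nu-\nu_\infty$. As $u\nearrow e_0$ we have $(\nu-\nu_\infty)(u)\sim c(e_0-u)^j$ with $c\ne0$ and an integer $j\ge0$. The function $\Ab(\nu-\nu_\infty)$ is analytic on $(e_0,\infty)$. Its derivative of order $j+1$ is a non-zero multiple of
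\[
\int_0^{e_0}(\nu-\nu_\infty)(u)\,(e-u)^{-j-3/2}\,du,
\]
which is unbounded as $e\searrow e_0$. On the other hand, by analytic continuation,
\[
\Ab(\nu-\nu_\infty)(e)=\beta(E-e)-\Ab\nu_\infty(e)\quad\text{on }(e_0,\sup I),
\]
and the right side is analytic on $(0,\sup I)$. This is a contradiction. The argument for $\beta$ is symmetric.
\end{proof}

By a \emph{connection} we mean a periodic orbit or an orbit joining two corners of $P$. In the rest of this section $V_1,V_2$ is a non-resonant admissible pair.

\begin{proposition}\label{prop:def}
For all but countably many $s\in I$ there is no connection on $S_{E,s}$. Every such $s$ is definite, unless the level sets over $I$ are linear.
\end{proposition}

\begin{proof}
Computing the duration of a connection by columns and by rows gives $\alpha(s)=\beta(E-s)>0$, where $\alpha,\beta$ have non-negative integer coefficients. No corner lies on an axis, so $\alpha,\beta$ are as in Lemma~\ref{lem:rigid}. There are countably many such equations. If one of them had uncountably many solutions, then $nT_1(s)=mT_2(E-s)$ on $I$ with positive integers $n,m$. By Lemma~\ref{lem:mono} the left side is non-increasing and the right side is non-decreasing, so both are constant. Then each potential is quadratic on each half-line and, being $C^2$, is quadratic. The frequency ratio is rational, contrary to our assumption.

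Let $s$ have no connection. The flow on $M_s$ is minimal, so every ergodic invariant measure $\mu$ has full support. A $\mu$-generic orbit therefore reaches every side of $D_s$ with positive frequency.

Every horizontal section of $P$ is an interval containing $0$. Thus, between two passages through $q_1=0$, the particle moves away from the axis until it meets a vertical side of $D_s$, and then moves back. The time integral of $d_1$ over this excursion is twice the derivative, with respect to energy, of the time from the axis to that side. For a wall it is negative, by differentiation under the integral sign. For a turning line it is given by Lemma~\ref{lem:mono}. The same holds for $d_2$. So no excursion contributes a positive amount, and if the level set is not linear, the excursions to some side contribute a negative amount. By the ergodic theorem, \eqref{eq:drift} is negative for every ergodic measure, and hence for every invariant one.
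\end{proof}

\begin{proposition}\label{prop:curv}
If the genus over $I$ is two, then $x(s),x'(s),x''(s)$ are linearly independent for all $s$ outside a discrete subset of $I$.
\end{proposition}

\begin{proof}
The table $D_s$ is L-shaped. The vertical line through its concave corner divides the columns into two groups. Let $\alpha_1$ be the sum of the $a_i$ over the group containing the axis, and $\alpha_2$ the sum over the other group. Define $\beta_1,\beta_2$ likewise. The functions $2\alpha_1(s)$, $2\alpha_2(s)$, $2\beta_1(E-s)$, $2\beta_2(E-s)$ are periods of $x(s)$.

Consider a linear relation
\[
(n\alpha_1+n'\alpha_2)(s)=(m\beta_1+m'\beta_2)(E-s)\quad\text{on }I.
\]
If $n=0$, Lemma~\ref{lem:rigid} gives successively $n'=0$, $m=0$ and $m'=0$. So the relations form a space of dimension at most one, and three of the four functions are linearly independent. They are analytic, so their Wronskian has isolated zeros.
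\end{proof}

\section{General criterion for curves of translation surfaces}\label{sec:crit}

Let $g_t=\operatorname{diag}(e^t,e^{-t})$ and $h_u=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$. Denote by $\ell(M)$ the length of a shortest saddle connection of $M$. On a stratum of area-one surfaces $\ell$ is bounded above and the sets $\{\ell\ge\varepsilon\}$ are compact. We say that $M$ is \emph{frequently recurrent} if $\{t\ge0:\ell(g_tM)\ge\varepsilon\}$ has positive lower density for some $\varepsilon>0$.

\begin{theorem}\label{thm:crit}
Let $s\mapsto M_s$ be a $C^\infty$ curve in a stratum and let $s_0$ be definite. Then for every sufficiently short interval $J$ centred at $s_0$:
\begin{itemize}
\item[(i)] the set of $s\in J$ for which $M_s$ is not frequently recurrent has Hausdorff dimension at most $1/2$;
\item[(ii)] if the stratum is $\HH(2)$ and $x(s_0),x'(s_0),x''(s_0)$ are linearly independent, then the set of $s\in J$ for which the vertical flow is not ergodic with respect to area has Hausdorff dimension at least $1/2$.
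\end{itemize}
\end{theorem}

Part (i) is proved in this section and part (ii) in the next.

\subsection{Reduction to curves tangent to horocycles}
Reversing the parameter if necessary, assume that the sign at $s_0$ is positive. We use \cite[Theorem 1.2]{MW}. It says that the period map is a homeomorphism from the set of marked surfaces with a given topological vertical foliation onto the set of pairs $(x,y)$ in which $x$ is the class of a non-atomic transverse measure and $y$ is positive on all cycles carried by the foliation. If there is no vertical saddle connection, these cycles are the positive multiples of the asymptotic cycles. For a torus the statement is linear algebra.

It follows that for $s=s_0$ the segment
\[
r\mapsto\big(x(s),(1-r)y(s)+rx'(s)\big),\qquad 0\le r\le1,
\]
lifts to a path of marked surfaces starting at $M_s$. The period map is a local homeomorphism, so the same holds for $s$ near $s_0$, continuously in $s$. Call the endpoint $Q_s$. Cover the path by finitely many pieces, on each of which one triangulation by saddle connections persists. Composing the maps that are affine on triangles gives a piecewise affine homeomorphism $M_s\to Q_s$ which preserves $dx$.

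Next replace $x(s)$ by $x(s)/\sqrt{\operatorname{area}(Q_s)}$. This changes the pair $(x,x')$ by a lower triangular matrix, which we apply to $Q_s$. The independence of $x,x',x''$ is unaffected. We obtain a curve such that
\begin{equation}\label{eq:normal}
Q_s\text{ has area one and periods }(x(s),x'(s)),\qquad s\in J.
\end{equation}
The homeomorphism $M_s\to Q_s$ has lower triangular derivative with positive diagonal. So it preserves vertical orbits and null sets, and its conjugates $g_tM_s\to g_tQ_s$ are uniformly bi-Lipschitz for $t\ge0$. It therefore suffices to prove Theorem~\ref{thm:crit} for $Q_s$. We take $J$ compact and so short that one triangulation serves for all $Q_s$.

\begin{lemma}\label{lem:comp}
Let $s,s+u\in J$ and $t\ge0$. If $\delta=|u|+e^{2t}u^2$ is small, the triangulation defines a $(1+O(\delta))$-bi-Lipschitz map $g_th_uQ_s\to g_tQ_{s+u}$, with derivative $\mathrm{Id}+O(\delta)$.
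\end{lemma}

\begin{proof}
By \eqref{eq:normal}, the edges of $h_uQ_s$ and $Q_{s+u}$ differ by $(O(u^2),O(u))$. So the derivative of the comparison map differs from the identity by $O(u^2)$ in the first row and by $O(u)$ in the second. Conjugation by $g_t$ enlarges only the upper right entry, by the factor $e^{2t}$.
\end{proof}

\subsection{The upper bound}
Eskin and Masur \cite[Theorem 5.1]{EM} proved that for every stratum and every $\delta>0$ there are $\kappa,C>0$ with the following property. For $r\le\kappa$, an area-one surface $M$ has at most $C(r/\ell(M))^{1+\delta}$ saddle connections of length at most $r$.

\begin{lemma}\label{lem:contr}
For $1<\beta<2$ there is $C$ such that, for all area-one surfaces $M$ in the stratum and all $\tau\ge0$,
\[
\int_0^1\ell(g_\tau h_uM)^{-\beta}du\le Ce^{-(2-\beta)\tau}\ell(M)^{-\beta}+Ce^{\beta\tau}.
\]
\end{lemma}

\begin{proof}
Let $z=(a,b)$ be a unit vector. If $|b|\ge1/3$, then
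\[
\int_0^1|g_\tau h_uz|^{-\beta}du\le|b|^{-\beta}\int_\R(e^{2\tau}u^2+e^{-2\tau})^{-\beta/2}du\le Ce^{-(2-\beta)\tau}.
\]
If $|b|<1/3$, then $|a+ub|\ge1/2$ and the same bound holds. Take $1+\delta<\beta$ and sum the Eskin--Masur estimate over dyadic ranges of length. This gives $\sum|z|^{-\beta}\le C\ell(M)^{-\beta}$, where $z$ runs over the holonomies of saddle connections of length at most $\kappa$. All other saddle connections have length at least $\kappa e^{-\tau}/2$ on $g_\tau h_uM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}(i)]
Fix $\beta\in(1,2)$ and a large $\tau$ such that $N=e^{2\tau}$ is an integer. For an $N$-adic interval $W\subset J$ of length $N^{-n}$ put
\[
F(W)=\sup_{s\in W}\ell(g_{n\tau}Q_s)^{-\beta}.
\]
We have $F\ge c_0$ for some $c_0\in(0,1]$. Let $n$ be large, let $s$ be the left end of $W$, and let $0\le u\le1$. By Lemma~\ref{lem:comp}, the surfaces $g_{n\tau}Q_{s+u|W|}$ and $g_{(n+1)\tau}Q_{s+u|W|}$ are $2$-bi-Lipschitz to $h_ug_{n\tau}Q_s$ and $g_\tau h_ug_{n\tau}Q_s$, respectively. The first comparison shows that the function in the definition of $F(W)$ varies on $W$ by at most an absolute factor. The second, with Lemma~\ref{lem:contr}, then gives
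\begin{equation}\label{eq:step}
\sum_{W'}F(W')\le C_1e^{\beta\tau}\big(F(W)+N\big).
\end{equation}
Here $W'$ runs over the $N$ subintervals of the next generation, and $C_1$ does not depend on $\tau$.

Fix an interval $W_0\subset J$ of large generation. Call $W$ \emph{low} if $F(W)<N$, and let $k(W)$ be the number of low intervals $W''$ with $W\subsetneq W''\subset W_0$. Put $B=N/c_0$. The right side of \eqref{eq:step} is at most $2C_1e^{\beta\tau}F(W)$ if $W$ is not low, and at most $B$ times this if $W$ is low. By induction,
\[
\sum_{W\subset W_0,\ |W|=N^{-n}}F(W)B^{-k(W)}\le C(2C_1e^{\beta\tau})^n .
\]
So for $\varepsilon>0$ at most $C(2C_1e^{\beta\tau}B^\varepsilon)^n$ intervals of generation $n$ have $k(W)\le\varepsilon n$.

If $s$ lies in a low interval of generation $j$, then $\ell(g_tQ_s)\ge e^{-\tau}/N$ for $j\tau\le t\le(j+1)\tau$. Hence every $s\in W_0$ for which $Q_s$ is not frequently recurrent lies in one of the intervals just counted, for infinitely many $n$. The set of such $s$ has dimension at most
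\[
\frac{\beta\tau+\log(2C_1)+\varepsilon\log B}{2\tau}.
\]
Countably many intervals $W_0$ cover the interior of $J$. Now let $\varepsilon\to0$, then $\tau\to\infty$, then $\beta\to1$.
\end{proof}

\begin{corollary}\label{cor:bounded}
For uncountably many $s\in J$ the orbit $\{g_tQ_s:t\ge0\}$ is relatively compact.
\end{corollary}

\begin{proof}
Choose $\tau$ with $N\ge4$ and $C_1e^{\beta\tau}\le N/4$, and put $F_0=\max(N,F(W_0))$. If $W\subset W_0$ and $F(W)\le F_0$, then by \eqref{eq:step} at least half of the intervals $W'$ satisfy $F(W')\le F_0$. This gives uncountably many nested sequences of such intervals.
\end{proof}

\subsection{The rate of equidistribution}
The following statement is in essence due to Athreya and Forni \cite{AF}. We include a proof of the form that we need.

\begin{proposition}\label{prop:rate}
Let $M$ be frequently recurrent and of area one. There are $C,\alpha>0$ such that, for every Lipschitz $f$ and every vertical segment $\gamma$ of length $T\ge1$,
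\[
\Big|\int_\gamma f\,dy-T\int_Mf\Big|\le C\|f\|_{\rm Lip}T^{1-\alpha}.
\]
\end{proposition}

\begin{proof}
Let $\|f\|_{\rm Lip}\le1$. There are a compact set $\mathcal K$ and $c>0$ such that, for large $T$, the set of $t\in[c\log T,\frac12\log T]$ with $g_tM\in\mathcal K$ has measure at least $c\log T$. Let $t_1$ and $t_2$ be its minimum and maximum.

Let $X,Y$ be the flat coordinates of $g_{t_1}M$, and triangulate this surface by uniformly non-degenerate triangles. The form $f\,dY$ is bounded, and its exterior derivative is bounded by $e^{-t_1}$. By Stokes' theorem, its integrals over the edges differ by $O(e^{-t_1})$ from a bounded cocycle $\phi$. A loop $\bar\gamma$ of length at most $\lambda$, where $\lambda\ge1$, is homologous to a loop of $O(\lambda)$ edges through a chain of area $O(\lambda)$. Hence
\begin{equation}\label{eq:stokes}
\int_{\bar\gamma}f\,dY=\phi(\bar\gamma)+O(\lambda e^{-t_1}).
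\end{equation}

Write $[\phi]=a[dX]+b[dY]+\phi_0$ in $H^1(M;\R)$, with $\phi_0$ symplectically orthogonal to $dX$ and $dY$. All three terms are bounded on $g_{t_1}M$. By \cite[Lemma 2.1$'$]{Fo}, the logarithmic derivative of the Hodge norm of $\phi_0$ along $g_tM$ is at most $1$, and is uniformly smaller than $1$ on $\mathcal K$. So the norm of $\phi_0$ on $g_{t_2}M$ is $O(e^{t_2-t_1}T^{-c'})$ for some $c'>0$.

Close $\gamma$ to a loop $\bar\gamma$ by a path of bounded length on $g_{t_2}M$. This path has length $O(e^{t_2-t_1})$ on $g_{t_1}M$, and $\bar\gamma$ has length $O(Te^{-t_i})$ on $g_{t_i}M$. Thus $\phi_0(\bar\gamma)=O(e^{-t_1}T^{1-c'})$. Multiplying \eqref{eq:stokes} by $e^{t_1}$ gives
\[
\int_\gamma f\,dy=bT+O(T^{1/2}+T^{1-c}+T^{1-c'}).
\]
The number $b$ does not depend on $\gamma$. Averaging over the initial point of $\gamma$ shows that $bT$ equals $T\int_Mf$ up to the same error.
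\end{proof}

\section{The case of genus two}\label{sec:two}

In this section we prove Theorem~\ref{thm:crit}(ii) for the curve \eqref{eq:normal}. Let $H=H_1(M;\Z)$, with intersection form $\langle\cdot,\cdot\rangle$, and fix a norm $\|\cdot\|$ on $H\otimes\R$. Write $x_\gamma(s)$ for the value of $x(s)$ on $\gamma$. The functions $x_\gamma,x'_\gamma,x''_\gamma$ are $O(\|\gamma\|)$, and a loop of length $\lambda$ on $Q_s$ has norm $O(\lambda)$. Since $x,x',x''$ are independent at $s_0$ and $J$ is short, divided differences give
\begin{equation}\label{eq:wedge}
\|x(s_1)\wedge x(s_2)\wedge x(s_3)\|\ge c_1|s_1-s_2|\,|s_1-s_3|\,|s_2-s_3|
\end{equation}
on $J$, with $c_1>0$. Put
\[
\omega_s(\gamma,\tilde\gamma)=x_\gamma(s)x'_{\tilde\gamma}(s)-x'_\gamma(s)x_{\tilde\gamma}(s),
\]
the determinant of the holonomies of $\gamma$ and $\tilde\gamma$. Define an endomorphism $S(s)$ of $H\otimes\R$ by
\begin{equation}\label{eq:S}
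\langle S(s)\gamma,\tilde\gamma\rangle=2\omega_s(\gamma,\tilde\gamma)-\langle\gamma,\tilde\gamma\rangle .
\end{equation}
As the area is one, $S(s)$ equals $1$ on the plane dual to $x(s),x'(s)$ and $-1$ on its symplectic complement. Thus
\begin{equation}\label{eq:Sprop}
S(s)^2=1,\qquad\operatorname{tr}S(s)=0,\qquad x(s)\circ S(s)=x(s).
\end{equation}

An \emph{arithmetic involution of discriminant $d$} is a map $S_0=U/\sqrt d$, where $d$ is a positive integer and $U$ is an endomorphism of $H$ with $U^2=d$ and $\operatorname{tr}U=0$. Its \emph{eigenplane} is the two-dimensional space of linear forms fixed by $S_0$.

We will use the following observation twice. Suppose that a symplectic basis of $H$ consists of vectors $\gamma$ with $\|\gamma\|\le N$ and $|x_\gamma(s)|\le\varepsilon$, and that $S(s)-S_0$ has entries at most $\delta$ in this basis. Then
\begin{equation}\label{eq:dist}
\operatorname{dist}\big(x(s),\text{eigenplane of }S_0\big)\le CN\varepsilon\delta .
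\end{equation}
Indeed, the distance is at most the norm of $x(s)\circ(1-S_0)=x(s)\circ(S(s)-S_0)$. This form is $O(\varepsilon\delta)$ on the basis. The coordinates of a unit vector are intersection numbers with the basis vectors, so they are $O(N)$.

\subsection{Limits of the expanded curve}
The next lemma provides the root of our tree. By \cite[Theorem 2.2]{EMM}, a closed subset of an area-one stratum that is invariant under the upper triangular group is a finite union of $SL_2(\R)$-orbit closures. By \cite{Mc} (see also \cite{Ca}), a proper orbit closure in $\HH_1(2)$ is a closed orbit of eigenforms for real multiplication. On such an orbit the involution \eqref{eq:S} is arithmetic, of fixed discriminant.

\begin{lemma}\label{lem:dense}
There is $s_*$ in the interior of $J$ such that every surface in $\HH_1(2)$ is a limit of surfaces $g_{t_n}Q_{s_n}$ with $t_n\to\infty$ and $s_n\to s_*$.
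\end{lemma}

\begin{proof}
There are countably many eigenplanes, and by \eqref{eq:wedge} each contains at most two points $x(s)$. By Corollary~\ref{cor:bounded} we can choose $s_*$ so that $x(s_*)$ lies in none of them and $\{g_tQ_{s_*}:t\ge0\}$ is relatively compact.

The set $\mathcal L$ of limits is non-empty, closed and $g_t$-invariant. It is $h_u$-invariant by Lemma~\ref{lem:comp}, since $h_ug_t=g_th_{ue^{-2t}}$. The matrix $-1$ acts trivially in genus two. Suppose that $\mathcal L\ne\HH_1(2)$. Then $\mathcal L$ is a finite union of closed orbits, and $g_tQ_{s_*}$ approaches it as $t\to\infty$.

For each integer $n\ge0$ choose a symplectic basis represented by loops of bounded length on $g_nQ_{s_*}$. The involution $S(s_*)$ is not changed by $g_n$. So there are arithmetic involutions $S_n$ of bounded discriminant with $S(s_*)-S_n=o(1)$ in the $n$-th basis. Consecutive bases differ by bounded matrices, so by discreteness $S_n$ is eventually constant. Now \eqref{eq:dist}, with $N=O(e^n)$ and $\varepsilon=O(e^{-n})$, shows that $x(s_*)$ lies in an eigenplane. This contradicts the choice of $s_*$.
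\end{proof}

\subsection{Splittings}
A \emph{splitting} of a surface in $\HH_1(2)$ is a decomposition into a cylinder and a slit torus, glued along two homologous saddle connections \cite{Mc}. Let $w$ be their class, and let $c$ be the class of a saddle connection crossing the cylinder, with $\langle w,c\rangle=1$. Then $H=\Gamma\oplus\Lambda$, where $\Gamma=\Z w+\Z c$ and its symplectic complement $\Lambda$ is the homology of the torus. Let $A_1$ and $A_2=1-A_1$ be the areas of the cylinder and of the torus. We have
\[
\omega=A_1\langle\cdot,\cdot\rangle\ \text{ on }\Gamma,\qquad\omega=A_2\langle\cdot,\cdot\rangle\ \text{ on }\Lambda .
\]
The following change of splitting is standard; compare \cite{Mc,CM}.

\begin{lemma}\label{lem:move}
Let $v\in\Lambda$ be primitive, with $0<p=\omega(w,v)<A_2$. Then the surface has a splitting along two saddle connections of class $v$. Its cylinder lies in the old torus and has area $A_2-p$. Its lattices are
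\[
\Gamma'=\Z v+\Z(u+w),\qquad\Lambda'=\Z w+\Z(c+v),
\]
where $u\in\Lambda$ and $\langle v,u\rangle=1$.
\end{lemma}

\begin{proof}
Cut the torus along the closed geodesics of class $v$ through the two ends of the slit. This gives a cylinder of area $A_2-p$ and a parallelogram with sides $w$ and $v$. The parallelogram and the old cylinder form a torus with lattice $\Lambda'$, slit along $v$. The symplectic complement of $\Lambda'$ is $\Gamma'$.
\end{proof}

\subsection{Construction of the tree}
Fix a small $\theta>0$, then a large $K_0\ge100$, and then a much larger $L_0$. Put
\[
K_k=2^kK_0,\qquad R_k=L_k^\theta,\qquad L_{k+1}=L_kR_k .
\]
When the level $k$ is clear we write $K,R,L$, and use primes for level $k+1$. The notation $\alpha\lesssim\beta$ means $|\alpha|\le K^{O(1)}\beta$, where the exponent does not depend on $k$, $K_0$ or $L_0$. For any fixed $a$ we have $K_k^a\le R_k$ for all $k$ once $L_0$ is large. We will need this for finitely many $a$ only.

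\begin{definition}
A \emph{node} of level $k$ consists of a parameter $s$ and a symplectic basis $(w,c,e,f)$ of $H$, called its \emph{frame}. Its \emph{window} is the interval $W=\{s':|s'-s|\le1/(L^2R)\}$. We require that $W\subset J$ and that:
\begin{itemize}
\item[(N1)] $x_w(s)=0$ and $1/2\le x_w'(s)/L\le3$;
\item[(N2)] for every $s'\in W$ the surface $Q_{s'}$ is equipped with a splitting with classes $w,c$ and $\Lambda=\Z e+\Z f$, for which $|A_1-\frac12|\le\frac14-\frac6K$;
\item[(N3)] $L|x_\gamma(s)|+\|\gamma\|/L\le K^2$ for each vector $\gamma$ of the frame.
\end{itemize}
\end{definition}

Fix a node. Let $|\gamma|$ be the maximum norm of $\gamma\in H$ in its frame, and let
\[
Z_\gamma(s')=\big(Lx_\gamma(s'),\,x'_\gamma(s')/L\big).
\]
By (N3), $Z_\gamma(s')\lesssim|\gamma|$ on $W$. Since $A_1,A_2\ge1/4$, Cramer's rule gives
\begin{equation}\label{eq:cramer}
|\gamma|\lesssim|Z_\gamma(s')|\qquad(\gamma\in\Gamma\cup\Lambda,\ s'\in W).
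\end{equation}
The derivative of $\omega_s(\gamma,\tilde\gamma)$ is $x_\gamma x''_{\tilde\gamma}-x''_\gamma x_{\tilde\gamma}$, which is $\lesssim|\gamma||\tilde\gamma|$ on $W$. Hence
\begin{equation}\label{eq:const}
\omega_{s'}(\gamma,\tilde\gamma)-\omega_s(\gamma,\tilde\gamma)\lesssim|\gamma||\tilde\gamma|L^{-2}\qquad(s'\in W).
\end{equation}
From now on $\omega,A_1,A_2$ without a parameter are evaluated at $s$.

A \emph{child} of the node is a primitive vector $v\in\Lambda$ with
\begin{equation}\label{eq:child}
1/K\le p_v:=\omega(w,v)\le2/K,\qquad R\le x_v'(s)/L\le2R .
\end{equation}

\begin{lemma}\label{lem:child}
Each child $v$ determines a node of level $k+1$, with a parameter $s_v$ and a frame $(v,c',w,f')$, whose splittings come from those of the parent by Lemma~\ref{lem:move}. The matrices relating the two frames have entries $\lesssim R$. The windows of the children lie in $W$ and are at distance at least $1/(72L'^2)$ from each other.
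\end{lemma}

\begin{proof}
By (N1) we have $|x_v(s)|\le4/(KL)$, so $|v|\lesssim R$. By \eqref{eq:const},
\begin{equation}\label{eq:exch}
1/(2K)\le\omega_{s'}(w,v)\le3/K\qquad(s'\in W).
\end{equation}
So Lemma~\ref{lem:move} applies throughout $W$. The new areas satisfy (N2), because $K'=2K$. As $v$ is the class of a saddle connection, $\|v\|=O(L')$, and therefore $1/2\le x'_v/L'\le3$ on $W$. Hence $x_v$ has a zero $s_v$ with $|s_v-s|\le8/(KL^2R)$. Condition (N1) holds there, and the new window lies in $W$.

For another child $\tilde v$ we have $\langle v,\tilde v\rangle\ne0$. So
\[
\tfrac14\le|\omega_{s_v}(v,\tilde v)|=|x'_v(s_v)x_{\tilde v}(s_v)|\le9L'^2|s_v-s_{\tilde v}|,
\]
which gives the separation of the windows.

Let $Z'$ be the holonomy at $s_v$, normalized with $L'$ in place of $L$. Then $Z'_v=(0,y)$ with $1/2\le y\le3$. The first coordinate of $Z'_w$ lies in $[1/(6K),6/K]$, and the second is at most $1$ in absolute value. Choose $c'\in u+w+\Z v$ with the second coordinate of $Z'_{c'}$ in $[0,3]$. Its first coordinate is at most $2$ in absolute value. Choose $f'\in c+v+\Z w$ with
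\[
0<\omega_{s_v}(v,f')\le\omega_{s_v}(w,v).
\]
The first coordinate of $Z'_{f'}$ is at most $6/K$ in absolute value. Since $|\omega_{s_v}(w,f')|\le1$, the second is at most $12K$.

All four vectors $v,c',w,f'$ are classes of saddle connections on $Q_{s_v}$; for $f'$ this follows from Lemma~\ref{lem:move} applied to the new splitting. So their norms are $O(KL')$, and (N3) holds if $K_0$ is large. Finally, apply \eqref{eq:cramer} to $v,\,c'-w\in\Lambda$ and $f'-v\in\Gamma$. This shows that the new frame has coordinates $\lesssim R$. The inverse matrix obeys the same bound, because both frames are symplectic.
\end{proof}

\subsection{Resonant nodes}
A node is \emph{$(a,\eta)$-resonant} if there is $\gamma\in\Lambda\setminus\{0\}$ with
\[
|\gamma|\le K^a,\qquad|\omega(w,\gamma)|\le K^a\eta .
\]

\begin{lemma}\label{lem:fertile}
There is $a_0$ such that every node with fewer than $R/K^2$ children is $(a_0,1/R)$-resonant.
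\end{lemma}

\begin{proof}
Embed $\Lambda$ in $\R^2$ by $\gamma\mapsto(K\omega(w,\gamma),\,x'_\gamma(s)/(LR))$. The image has covolume $\Delta\le3K/R$, and the children are its primitive points in $[1,2]^2$. Let $\lambda_1\le\lambda_2$ be its successive minima, so that $\lambda_1\lambda_2\asymp\Delta$.

Suppose that $\lambda_2$ is small, and consider the points of the square off the line of a shortest vector. Such a point can be divisible by $d$ only if $d\le3/\lambda_2$. For these $d$ the number of such points divisible by $d$ is $1/(d^2\Delta)+O(1/(d\lambda_1))$. By M\"obius inversion the number of children is
\[
\big(6/\pi^2+O(\lambda_2\log(1/\lambda_2))\big)/\Delta .
\]
This is at least $R/(6K)\ge R/K^2$ if $\lambda_2$ is below an absolute constant.

So under our hypothesis $\lambda_2$ is bounded below, and $\lambda_1=O(K/R)$. A shortest vector $\gamma$ has $\omega(w,\gamma)=O(1/R)$ and $Z_\gamma(s)=O(K)$. Now use \eqref{eq:cramer}.
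\end{proof}

For a child $v$ put $\rho_v=\omega(c,v)/p_v$, so that $\rho_v\lesssim R$. The Pl\"ucker relation for the holonomies of $w,c,v,\tilde v$ gives
\begin{equation}\label{eq:pluck}
\rho_{\tilde v}-\rho_v=\frac{A_1A_2\langle v,\tilde v\rangle}{p_vp_{\tilde v}} .
\end{equation}
In particular $|\rho_{\tilde v}-\rho_v|\ge1$ for distinct children.

Suppose that the child $v$ is $(a,\eta)$-resonant, where $a$ is fixed and $1/L\le\eta\le1/R$. Its resonant vector has the form $iw+j(c+v)$ with $j\lesssim1$ and $i\lesssim R$. By \eqref{eq:const} we get $ip_v+j\omega(c,v)\lesssim\eta$. Here $j\neq0$, because $p_v\ge1/K$. Therefore
\begin{equation}\label{eq:rho}
\rho_v+i/j\lesssim\eta,\qquad 1\le|j|\lesssim1 .
\end{equation}

Call a real number \emph{$(h,\eta)$-rational} if it is within $h^{O(1)}\eta$ of a fraction whose numerator and denominator are at most $h^{O(1)}$ in absolute value. When $\eta$ is below a suitable fixed negative power of $h$, this property survives a bounded number of arithmetic operations with divisors of size at least $h^{-O(1)}$. We use it first with $h=K$, and later with $h=R$ and $\eta=1/L$.

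The next lemma is the key step. The precision $\eta$ is the same in its hypothesis and in its conclusion.

\begin{lemma}\label{lem:hered}
For every $a$ there is $b$ such that the following holds when $L_0$ is large. Let $1/L\le\eta\le1/R$. If at least $R/K^3$ children of a node are $(a,\eta)$-resonant, then the node is $(b,\eta)$-resonant.
\end{lemma}

\begin{proof}
Order the resonant children $v_1,\dots,v_N$ by increasing $\rho_i=\rho_{v_i}$, and put $p_i=p_{v_i}$. Since $\sum_i(\rho_{i+2}-\rho_i)\lesssim R\lesssim N$, at least $N/3$ indices satisfy $\rho_{i+2}-\rho_i\lesssim1$.

Fix such an $i$, and let $j\ne l$ belong to $\{i,i+1,i+2\}$. By \eqref{eq:rho}, $\rho_j-\rho_l$ is $(K,\eta)$-rational. By \eqref{eq:pluck}, the non-zero integer $\langle v_j,v_l\rangle$ is $\lesssim1$, and $p_jp_l/(A_1A_2)$ is $(K,\eta)$-rational. Since
\[
p_i^2=\frac{(p_ip_{i+1})(p_ip_{i+2})}{p_{i+1}p_{i+2}},
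\]
the number $p_i^2/(A_1A_2)$ is $(K,\eta)$-rational as well.

Only $K^{O(1)}$ fractions can occur here, so one of them serves for $RK^{-O(1)}$ children. By \eqref{eq:child}, two of these children, $v$ and $\tilde v$, satisfy $(x'_v(s)-x'_{\tilde v}(s))/L\lesssim1$. They also satisfy $p_v-p_{\tilde v}\lesssim\eta$. So $\gamma=v-\tilde v$ has $\omega(w,\gamma)\lesssim\eta$, and $|\gamma|\lesssim1$ by \eqref{eq:cramer}.
\end{proof}

\subsection{Bad nodes}
A node is \emph{$0$-bad} if it has fewer than $R/K^2$ children. It is \emph{$(i+1)$-bad} if at least $R/K^3$ of its children are $i$-bad. Choose integers $i_0$ and $m$, depending only on $\theta$, with
\begin{equation}\label{eq:m}
\theta(1+\theta)^{i_0}\ge1,\qquad(1+\theta)^{m-i_0-3}\ge13 .
\end{equation}
By Lemmas~\ref{lem:fertile} and~\ref{lem:hered} and induction on $i$, there is $a=a(\theta)$ such that for $i\le m$
\begin{equation}\label{eq:bad}
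\text{an $i$-bad node of level $k$ is }\big(a,\max(1/R_{k+i},1/L_k)\big)\text{-resonant}.
\end{equation}
For $i\ge i_0$ the precision in \eqref{eq:bad} is $1/L_k=R_k^{-1/\theta}$, so we can now afford to lose powers of $R$. In the next two proofs every fixed power of $K$ is bounded by $R$. The exponents in $R^{O(1)}$ are then absolute constants, and we assume that $\theta$ is small compared with their reciprocals.

\begin{lemma}\label{lem:inv}
Let $i_0+2\le i\le m$. For every $i$-bad node there is an arithmetic involution $S_0$, of discriminant $R^{O(1)}$, such that $S(s)-S_0$ has entries at most $R^{O(1)}/L$ in the frame. If $i\ge i_0+3$, then each $(i-1)$-bad child has the same involution.
\end{lemma}

\begin{proof}
Say \emph{nearly rational} for $(R,1/L)$-rational. Take three $(i-1)$-bad children $v_1,v_2,v_3$, and put $p_j=p_{v_j}$ and $p=p_1$. By \eqref{eq:bad} and \eqref{eq:rho}, the numbers $\rho_{v_j}$ are nearly rational. By \eqref{eq:pluck}, so is $p_jp_l/(A_1A_2)$ for $j\ne l$. Hence $A_1A_2/p^2$, $p_j/p$ and $\omega(c,v_j)/p$ are nearly rational. The vectors $v_1,v_2$ are independent and have coordinates $\lesssim R$. We conclude that
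\begin{equation}\label{eq:near}
\frac{A_1A_2}{p^2}\ \text{ and }\ \frac{\omega(\gamma,\tilde\gamma)}p\ \text{ are nearly rational for }\gamma\in\{w,c\},\ \tilde\gamma\in\{e,f\}.
\end{equation}

Since $i-2\ge i_0$, the same conclusion holds for the node $v_1$. Its frame contains $v_1$ and $w$, so $A_1'A_2'/\omega_{s_{v_1}}(w,v_1)^2$ is nearly rational. By Lemma~\ref{lem:move} and \eqref{eq:const}, this means that
\[
\frac{(A_2-p)(A_1+p)}{p^2}=\frac{A_1A_2}{p^2}+\frac{A_2-A_1}p-1
\]
is nearly rational. Hence so are $(A_2-A_1)/p$ and
\[
\frac1{p^2}=\frac{(A_2-A_1)^2+4A_1A_2}{p^2}.
\]

By \eqref{eq:S}, the non-zero entries of $S(s)$ in the frame are among $\pm(A_2-A_1)$ and $\pm2\omega(\gamma,\tilde\gamma)$, with $\gamma,\tilde\gamma$ as in \eqref{eq:near}. So $S(s)/p$ has nearly rational entries. Let $U_1$ be the approximating rational matrix, and $r$ the fraction approximating $1/p^2$. By \eqref{eq:Sprop}, $U_1^2-r$ and $\operatorname{tr}U_1$ have size at most $R^{O(1)}/L$. Their denominators are $R^{O(1)}$, so they vanish. After clearing denominators, $S_0=U_1/\sqrt r$ is the required involution.

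Let $S_0'$ be the involution of a child. By \eqref{eq:const} and Lemma~\ref{lem:child}, $S_0-S_0'$ has entries at most $R^{O(1)}/L$ in the frame of the parent. Corresponding entries of $S_0$ and $S_0'$ have the form $n/\sqrt d$ and $n'/\sqrt{d'}$, where $n,n',d,d'$ are integers of size $R^{O(1)}$. Two distinct numbers of this form differ by at least $R^{-O(1)}$. So $S_0=S_0'$.
\end{proof}

\begin{proposition}\label{prop:nobad}
If $L_0$ is large, there are no $m$-bad nodes.
\end{proposition}

\begin{proof}
Suppose that a node of level $k$ is $m$-bad. Take three of its $(m-1)$-bad children. From each of them descend through bad children to an $(i_0+2)$-bad node, of level $n=k+m-i_0-2$. Let $s_1,s_2,s_3$ be the parameters of the nodes reached. By Lemma~\ref{lem:inv}, all three have the same involution $S_0$.

By (N3) and \eqref{eq:dist}, each $x(s_j)$ is within $R_n^{O(1)}/L_n\le L_n^{-1/2}$ of the eigenplane of $S_0$. By Lemma~\ref{lem:child}, the $s_j$ are at distance at least $1/(72L_{k+1}^2)$ from each other. So \eqref{eq:wedge} gives $L_{k+1}^{-6}\le CL_n^{-1/2}$. But $L_n\ge L_{k+1}^{13}$ by \eqref{eq:m}, a contradiction.
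\end{proof}

\subsection{The Cantor set}

\begin{proof}[Proof of Theorem~\ref{thm:crit}(ii)]
Call a node \emph{good} if it is not $i$-bad for any $i<m$, and take $K_0\ge2m$. A good node has at least $R/K^2$ children. By Proposition~\ref{prop:nobad} it is not $m$-bad either. So for each $i<m$ it has fewer than $R/K^3$ children that are $i$-bad. Hence it has at least $R/(2K^2)$ good children.

We now find a good node of level $0$. Let $Q_\infty\in\HH_1(2)$ have a splitting in which $A_1=1/2$, the holonomy of $w$ is $(0,1)$, and no non-zero vector of $\Lambda$ is vertical. Fix a frame for it. By Lemma~\ref{lem:dense}, $g_{t_n}Q_{s_n}\to Q_\infty$ for suitable $t_n\to\infty$ and $s_n\to s_*$. Put $L_0=e^{t_n}$. Splittings persist under small deformations, so for large $n$ the splitting and the frame carry over to $Q_{s_n}$. The frame vectors have norm $O(L_0)$, and
\[
L_0x_w(s_n)\to0,\qquad x_w'(s_n)/L_0\to1 .
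\]
Moving $s_n$ by $o(L_0^{-2})$ we arrange that $x_w(s_n)=0$. The window has length $o(L_0^{-2})$, so by Lemma~\ref{lem:comp} the surfaces $g_{t_n}Q_{s'}$ tend to $Q_\infty$ uniformly on it. Thus, for a fixed large $K_0$, we obtain a node for every large $n$. The minimum of $|\omega(w,\gamma)|$ over $\gamma\in\Lambda$ with $0<|\gamma|\le K_0^a$ has a positive limit as $n\to\infty$. So for large $n$ the node is not $(a,1/R_0)$-resonant, and by \eqref{eq:bad} it is good.

Start from this node and keep only good children. Their windows define a Cantor set $\mathcal C\subset J$. Each window of level $k-1$ contains at least $m_k=R_{k-1}/(2K_{k-1}^2)$ windows of level $k$, separated by gaps of length at least $\varepsilon_k=1/(72L_k^2)$. The standard estimate \cite[Example 4.6]{Fa} gives
\[
\dim_H\mathcal C\ge\liminf_{k\to\infty}\frac{\log(m_1\cdots m_{k-1})}{-\log(m_k\varepsilon_k)}=\frac1{2+\theta},
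\]
because $\log(K_0\cdots K_k)=O(k^2)$ while $\log L_k$ grows exponentially.

It remains to check non-ergodicity, for which we use the argument of \cite{MS}. Let $s\in\mathcal C$. Let $C_k\subset Q_s$ be the cylinder of the splitting of level $k$, and $w_k$ its class. By Lemma~\ref{lem:move} and \eqref{eq:exch}, $C_{k+1}$ differs from the complement of $C_k$ by a set of area at most $3/K_k$. These bounds are summable, so $C_{2k}$ converges in measure to a set $C$ with area in $[1/4,3/4]$. The symmetric difference of $C_k$ and its image under the time-$t$ vertical flow has area at most $2|t||x_{w_k}(s)|$, which tends to $0$. So $C$ is invariant up to null sets, and the flow is not ergodic. Letting $\theta\to0$ completes the proof.
\end{proof}

\section{The proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Linear level sets are uniquely ergodic. So consider one of the finitely many intervals $I$ of Section~\ref{sec:surf} over which the level sets are not linear. The curve $M_s$ is analytic on $I$ by Lemma~\ref{lem:mono}. By Proposition~\ref{prop:def}, all but countably many $s\in I$ are definite and have no connection. The definite parameters are covered by countably many intervals $J$ as in Theorem~\ref{thm:crit}. So outside a set of dimension at most $1/2$ there is no connection and $M_s$ is frequently recurrent.

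For such $s$, Proposition~\ref{prop:rate} gives \eqref{eq:rate} for Lipschitz functions on $M_s$. A Lipschitz function $f$ on $S_{E,s}$ is Lipschitz on each cell of $M_s$, but it may jump at the walls. It lies between two functions of Lipschitz norm $O(\|f\|_{\rm Lip}/r)$ on $M_s$ whose integrals differ by $O(r\|f\|_{\rm Lip})$. Taking $r=T^{-\alpha/2}$ gives \eqref{eq:rate} for $f$, with exponent $\alpha/2$. Unique ergodicity follows by uniform approximation of continuous functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The surfaces $M_s$ lie in $\HH(2)$. By Propositions~\ref{prop:def} and~\ref{prop:curv}, some $s_0\in I$ satisfies the hypotheses of Theorem~\ref{thm:crit}(ii). So $\dim_H(\NE(E)\cap I)\ge1/2$, and Theorem~\ref{thm:upper} gives both equalities.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
If $E\le E_*$, all level sets are tori. By Proposition~\ref{prop:def}, all but countably many of them have no connection, and these are uniquely ergodic.

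Let $E>E_*$. Among the concave corners with $V_1(a)+V_2(b)<E$ choose one with $V_1(a)$ minimal, and let $I$ be a short open interval with left end $V_1(a)$. In case (a) exactly one concave corner is accessible over $I$, and Theorem~\ref{thm:lower} applies.

In case (b) exactly one concave corner is accessible in each quadrant. Folding $D_s$ along the axes gives a translation covering of degree four from $M_s$ onto the unfolding $\overline M_s\in\HH(2)$ of one quadrant. Saddle connections and invariant measures lift, so a definite parameter for $M_s$ is definite for $\overline M_s$. The proof of Proposition~\ref{prop:curv} applies to $\overline M_s$ once the crossing time of each column or row is written as the average of its own time and that of its mirror image. Now use Theorem~\ref{thm:crit}(ii) for $\overline M_s$, and note that non-ergodicity lifts to $M_s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
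Here $D_s=P$ and there are no turning lines. The construction of Section~\ref{sec:surf} applies, and all $a_i,b_j$ are analytic with negative derivatives. So each equation $\alpha(s)=\beta(E-s)$ arising from a connection has at most one solution, and the integrand in \eqref{eq:drift} is negative. We conclude as in the proof of Theorem~\ref{thm:upper}.
\end{proof}

\section{Some open problems}

\subsection*{Level sets of higher genus}
We expect that $\NE(E)$ has dimension $1/2$ in every interval of level sets of genus at least two. This would remove conditions (a) and (b) from Corollary~\ref{cor:dich}. We have not proved it. Our construction uses the fact that the complement of the cylinder is a torus, so that children can be counted in a lattice.

\subsection*{Other polygons and potentials}
Outside the range of Proposition~\ref{prop:high}, if $P\notin\mathscr R$ or $\sqrt{V_i}$ is not convex, the integral \eqref{eq:drift} may have different signs for different invariant measures. Theorem~\ref{thm:crit} still applies near every definite parameter. We do not know whether the minimal parameters that are not definite have dimension at most $1/2$ in these systems.

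\end{document}
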